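# Sharp transport exponents and localization without densities for decaying random Dirac and Schrödinger operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study half-line discrete Dirac and Schrödinger operators with an independent random potential of size $n^{-\alpha}$, $0<\alpha\le\frac12$. The single-site laws may be singular, for instance Bernoulli. For a fixed boundary condition we determine the spectral type, the decay rate of every eigenfunction inside the bands, the local dimension of the spectral measure, and the decay rate of the averaged eigenfunction correlator. At $\alpha=\frac12$ we compute the transport exponents exactly, both almost surely and in expectation. The two answers differ in the pure point region.

## 1. Setting and results

### 1.1 The model

On $\ell^2(\{1,2,\dots\})$ let
$$(Hu)_j=u_{j+1}+u_{j-1}+(V_j+v_j)u_j,\qquad u_0=0,$$
where $V$ is real and $L$-periodic. Fix $0<\alpha\le\frac12$ and put $a_j=j^{-2\alpha}$, $s_n=\sum_{j\le n}a_j$. Our only assumption is the following.

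**(H)** The $v_j$ are real, independent and centered, and $\mathbb E v_j^2/a_j\to\sigma^2>0$. For some $\nu\in(0,1]$, $\sum_{j\le n}\mathbb E|v_j|^{2+\nu}=o(s_n)$.

Let $\Delta(E)$ be the discriminant of the periodic operator, and let $\Sigma^\circ=\{|\Delta|<2\}$. On each component of $\Sigma^\circ$ the periodic equation has a Floquet solution, smooth in $E$, with
$$\varphi_{j+L}=e^{ik}\varphi_j,\qquad \operatorname{Im}(\varphi_{j+1}\bar\varphi_j)=1,\qquad \Delta=2\cos k,\qquad k'(E)\neq0 .$$
Set $w_j=|\varphi_j|^2$ and
$$\beta(E)=\frac{\sigma^2}{8L}\sum_{j=1}^Lw_j^2 .$$
The number $w_j\sin k$ is the value at $j+L$ of the unperturbed solution with values $(0,1)$ at $(j,j+1)$. It is therefore a polynomial in $E$ of degree $L-1$. So $\beta$ is a nonzero rational function vanishing at infinity, and its level sets are finite.

We call a compact interval in $\Sigma^\circ$ *regular* if it contains no zero of $\Delta$. Intervals denoted $I$ or $J$ have positive length.

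Let $\mu$ be the spectral measure of the cyclic vector $\delta_1$. Let $u(z)$ solve $Hu=zu$ with $u_0=0$, $u_1=1$, and put
$$r_n=(|u_n|^2+|u_{n+1}|^2)^{1/2}.$$
The polynomials $u_n$ are orthonormal in $L^2(\mu)$.

**The Anderson model** is the case $L=1$, $V=0$. Here $\beta=\sigma^2/(8-2E^2)$.

**The Dirac operator** of Bourget, Moreno Flores and Taarabt [BMT], with mass $m_0$ and coupling $\lambda$, is also a special case. Order its basis as $\delta_1^-,\delta_1^+,\delta_2^-,\dots$ and change the signs of basis vectors so that all hopping terms equal $1$. This gives $H$ with
$$L=2,\quad V_j=(-1)^jm_0,\quad v_{2n-1}=V_{\omega,2}(n),\quad v_{2n}=V_{\omega,1}(n),\quad\sigma^2=4^\alpha\lambda^2 .$$
Then $\Delta=E^2-m_0^2-2$ and $\beta=2^{2\alpha-1}\beta_D$, where
$$\beta_D(E)=\frac{\lambda^2(E^2+m_0^2)}{(E^2-m_0^2)(m_0^2+4-E^2)} .$$
The spinor at site $n$ has norm $r_{2n-1}$, and $\beta s_{2n}\sim\beta_Ds_n$. So all results below hold for the Dirac operator with $\beta_D$ in place of $\beta$.

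Both sets of hypotheses in [BMT] imply (H) with $\nu=1$. For (A1)–(A3a) with their third-moment condition (A5), this is immediate. Under (A1)–(A4), the second Borel–Cantelli lemma shows that $p_j=\mathbb P(|v_j|>j^{-\alpha/2})$ is summable. Since $\mathbb Ev_j^4\le Ca_j$,
$$\sum_{j\le n}\mathbb E|v_j|^3\le C\sum_{j\le n}j^{-\alpha/2}a_j+\Big(\sum_{j\le n}\mathbb Ev_j^4\Big)^{3/4}\Big(\sum_jp_j\Big)^{1/4}=o(s_n).$$

### 1.2 Previous results

*Spectrum.* After work of Simon [S1] and Delyon, Simon and Souillard [DSS], Kiselev, Last and Simon [KLS] found the transition at $\beta=\frac12$, the eigenfunction decay and the local Hausdorff dimension for the Anderson model. The main theorem of [BMT] is the corresponding phase diagram for the Dirac operator.

Both [KLS] and [BMT] pass from fixed energies to the spectral measure by rank-one spectral averaging. That step needs an absolutely continuous law at some site, or an average over boundary conditions. Theorem 2.1 of [BMT] is stated without such a hypothesis, but its proof does not cover atomic laws.

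Spectral averaging has recently been extended to certain singular laws with a Frostman bound [LPPS]; these laws have no atoms. The non-stationary localization theorem of Gorodetski and Kleptsyn [GK] allows atoms but needs variances bounded below.

*Dynamical localization.* For $\alpha<\frac12$, correlator bounds $Ce^{-cn^{1-2\alpha}}$ with an unspecified $c$ are proved in [S1] and [BMT, Theorem 2.3]. Both assume densities.

*Transport at $\alpha=\frac12$.* For the Anderson model, Kiselev and Last [KL] proved almost ballistic transport in the singular continuous region. Germinet, Kiselev and Tcheremchantsev [GKT] proved that the time-averaged $p$-th moment is at least $T^{p-2\inf\beta-\varepsilon}$, whatever the spectral type. This is the best lower bound I know in the pure point region. For the Dirac operator, [BMT, Theorem 2.2] states that sufficiently high moments are unbounded.

### 1.3 New results

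Assume (H) throughout.

**Theorem 1 (spectrum).** *Almost surely, for $\mu$-almost every $E\in\Sigma^\circ$, and hence for every eigenvalue in $\Sigma^\circ$,*
$$\lim_{n\to\infty}\frac{\log r_n(E)}{s_n}=-\beta(E).$$
*If $\alpha<\frac12$, the spectrum in $\Sigma^\circ$ is almost surely pure point. If $\alpha=\frac12$, it is almost surely pure point on $\{\beta\ge\frac12\}$ and purely singular continuous on $\{\beta<\frac12\}$. For $\mu$-almost every $E$ in the latter set,*
$$\lim_{\eta\downarrow0}\frac{\log\mu([E-\eta,E+\eta])}{\log\eta}=1-2\beta(E).$$

Define the eigenfunction correlator
$$Q(l,n;I)=\sup_{|g|\le\mathbf 1_I}|\langle\delta_l,g(H)\delta_n\rangle|=\int_I|u_lu_n|\,d\mu .$$
Let $\bar Q(l,n;I)$ be the sum of $Q(l',n';I)$ over $l'\in\{l,l+1\}$ and $n'\in\{n,n+1\}$. For the Dirac operator and odd $l,n$, this is the sum over spins.

**Theorem 2 (correlators).** *For every compact interval $I\subset\Sigma^\circ$ there is $c>0$ such that, uniformly in $1\le l\le n$,*
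$$\mathbb E\bar Q(l,n;I)\le e^{-c(s_n-s_l)+o(s_n)} .$$
*If $I$ is regular, then*
$$\mathbb E\bar Q(l,n;I)=\exp\Big(-\tfrac12(\min_I\beta)(s_n-s_l)+o(s_n)\Big).$$

For $\alpha<\frac12$ this gives dynamical localization on every compact interval in $\Sigma^\circ$.

For $0\not\equiv f\in C_c^\infty(\Sigma^\circ\setminus\{\Delta=0\})$, put $\psi_\tau=e^{-i\tau H}f(H)\delta_1$ and
$$\mathcal M_p(T)=\frac2T\int_0^\infty e^{-2\tau/T}\sum_nn^p|\psi_\tau(n)|^2\,d\tau .$$
Let $\beta_f=\min_{\operatorname{supp}f}\beta$, and define
$$\gamma(\beta)=\big(\sqrt{2\beta}-1\big)_+^2,\qquad\bar\gamma(\beta)=\frac{(2\beta-1)_+^2}{8\beta}.$$

**Theorem 3 (transport).** *Let $\alpha=\frac12$ and $p>0$. Then*
$$\lim_{T\to\infty}\frac{\log\mathcal M_p(T)}{\log T}=\big(p-\gamma(\beta_f)\big)_+\quad\text{almost surely},$$
$$\lim_{T\to\infty}\frac{\log\mathbb E\mathcal M_p(T)}{\log T}=\big(p-\bar\gamma(\beta_f)\big)_+ .$$
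*The upper bounds hold without time averaging. If $p<\gamma(\beta_f)$, then $\sup_\tau\sum_nn^p|\psi_\tau(n)|^2<\infty$ almost surely.*

Theorem 1 and the first part of Theorem 2 remove all regularity assumptions on the laws. The exact rate in Theorem 2, and Theorem 3 for $\beta_f>\frac12$, are to my knowledge new even for the Anderson model with a smooth density. For example, if $\beta_f=2$, the bound of [GKT] has exponent $p-4$. The true exponent is $(p-1)_+$, and the averaged one is $(p-\frac9{16})_+$.

No exact dynamical rate is claimed on intervals containing a zero of $\Delta$. For the Dirac operator these are the two energies $\pm\sqrt{m_0^2+2}$. We add nothing for $\alpha>\frac12$, where [BMT] proves purely absolutely continuous spectrum in $\Sigma^\circ$.

**Method.** Proposition 5 replaces spectral averaging. It uses only randomness far from the origin, together with the classical moment problem.

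Several other tools are borrowed. The Prüfer variables come from [KLS, KRS]. Tilting and truncated second moments are standard in multiplicative chaos [KP, B], whose link with random orthogonal polynomials appears in [CN]. The treatment of $\Delta=0$ follows the Fokker–Planck approach to band-centre anomalies [SB]. The passage from transfer matrices to dimensions follows [JL], and the passage to transport follows [DT, GKT].

## 2. Prüfer martingales

Fix a compact interval $I\subset\Sigma^\circ$. Unless stated otherwise, constants and the bounds implicit in $O(\cdot)$ and $o(\cdot)$ are deterministic and uniform in $E\in I$. Let $\mathcal F_n=\sigma(v_1,\dots,v_n)$. Note that $n\le e^{s_n}$.

Let $\mathbf T(n,j)$ be the transfer matrix taking the values of a solution at $(j,j+1)$ to those at $(n,n+1)$. It has determinant $1$. We use the Hilbert–Schmidt norm, so $\|\mathbf T^{-1}\|=\|\mathbf T\|$.

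Define $\rho_j\in\mathbb C$ by $(u_j,u_{j+1})=(\operatorname{Im}\rho_j\varphi_j,\operatorname{Im}\rho_j\varphi_{j+1})$. Then $|\rho_j|\asymp r_j$. The angle $\theta_j=\arg(\rho_{j-1}\varphi_j)$ is $\mathcal F_{j-1}$-measurable, and the eigenvalue equation gives
$$\rho_j=\rho_{j-1}-v_j\operatorname{Im}(\rho_{j-1}\varphi_j)\bar\varphi_j=\rho_{j-1}\big(1-v_jw_je^{-i\theta_j}\sin\theta_j\big).\tag{1}$$
Hence
$$|\rho_j/\rho_{j-1}|^2=1-v_jw_j\sin2\theta_j+v_j^2w_j^2\sin^2\theta_j,\qquad|\rho_j/\rho_{j-1}|^{\pm1}\le1+C|v_j|.\tag{2}$$
The last bound holds because the real-linear map in (1) is inverted by changing the sign of $v_j$. The same formulas apply to every nonzero real solution.

**Lemma 1.** *Let $\mathcal N_n=\max_{j\le n}\sup_{E\in I}\|\mathbf T(j,0)\|$. For $0\le j\le n$ and $n\ge1$, we have $\mathbb E\|\mathbf T(n,j)\|^2\le e^{Cs_n}$ and $\mathbb E\mathcal N_n\le e^{Cs_n}$.*

*Proof.* The first bound follows by iterating (2). For the second, use
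$$\sup_I\|\mathbf T\|\le C\int_I(\|\mathbf T\|+\|\partial_E\mathbf T\|)\,dE,\qquad\|\partial_E\mathbf T(n,0)\|\le\sum_{j=1}^n\|\mathbf T(n,j)\|\,\|\mathbf T(j-1,0)\|,$$
and Cauchy–Schwarz. ∎

Note that $r_j^{\pm1}\le\mathcal N_n$ on $I$ for $j\le n$.

Next we define a change of measure. Put
$$\xi_j=-\tfrac12w_j\sin2\theta_j,\qquad\tilde v_j=v_j\mathbf 1_{|v_j|\le\eta_0}-\mathbb E[v_j\mathbf 1_{|v_j|\le\eta_0}],$$
with $\eta_0>0$ so small that $|\tilde v_j\xi_j|\le\frac14$. For $|t|\le2$,
$$W_n=\prod_{j\le n}(1+t\tilde v_j\xi_j)$$
is a positive martingale of mean one.

**Lemma 2.** *Let $I$ be regular, $|t|,|b|\le2$ and $|q|\le2+\nu$. Put*
$$\Gamma=q+\tfrac12q^2+btq+\tfrac12b(b-1)t^2 .$$
*For each $E\in I$ there is a positive martingale $M_n$ with $M_0=1$ and*
$$M_n=W_n^b\,r_n^q\,e^{-\beta\Gamma s_n+o(s_n)} .$$

*Proof.* Let $e_j=|\mathbb Ev_j^2-\sigma^2a_j|+\mathbb E|v_j|^{2+\nu}+a_j^2$. By (H), $\sum_{j\le n}e_j=o(s_n)$.

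Each of $\mathbb Ev_j^2$, $\mathbb Ev_j\tilde v_j$ and $\mathbb E\tilde v_j^2$ equals $\sigma^2a_j+O(e_j)$. Put $X_j=W_j^b|\rho_j|^q$ and expand $X_j/X_{j-1}$ to second order in $(v_j,\tilde v_j)$. By (2), the remainder is $O(|v_j|^{2+\nu}+|\tilde v_j|^{2+\nu})$ for all values of $v_j$. Therefore
$$\mathbb E[X_j/X_{j-1}\mid\mathcal F_{j-1}]=1+\sigma^2a_jP_j(\theta_j)+O(e_j),$$
where
$$P_j(\theta)=\tfrac q2w_j^2\sin^2\theta+\tfrac14w_j^2\Big(\tfrac{q(q-2)}2+btq+\tfrac{b(b-1)t^2}2\Big)\sin^22\theta .$$
The average of $\sigma^2P_j(\theta)$ over $\theta$ and over one period in $j$ is $\beta\Gamma$.

Let $\kappa_j=\arg(\varphi_{j+1}/\varphi_j)$. We solve
$$g_j(\theta)-g_{j+1}(\theta+\kappa_j)=\sigma^2P_j(\theta)-\beta\Gamma,\qquad g_{j+L}=g_j,$$
one Fourier mode at a time. The mode $0$ is solvable because the right side has average zero. The modes $\pm2$ and $\pm4$ require division by $1-e^{\pm2ik}$ and $1-e^{\pm4ik}$. Thus $\|g_j\|_{C^2}\le G:=C/|\Delta(E)|$.

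Put $Y_j=X_j\exp(a_{j+1}g_{j+1}(\theta_{j+1}))$ and suppose $Ga_j\le1$. Since $|a_{j+1}-a_j|\le Ca_j^2$,
$$\frac{Y_j}{Y_{j-1}}=\frac{X_j}{X_{j-1}}\,D_j\,\exp\big(a_j(\beta\Gamma-\sigma^2P_j(\theta_j))+O(Ga_j^2)\big).$$
Here $D_j=\exp\big(a_{j+1}[g_{j+1}(\theta_{j+1})-g_{j+1}(\theta_j+\kappa_j)]\big)$, and the last factor is $\mathcal F_{j-1}$-measurable.

We have $\theta_{j+1}=\theta_j+\kappa_j+\arg(\rho_j/\rho_{j-1})$. So $D_j=1+O(Ga_j)$ always, and $D_j=1+c_jv_j+O(Ga_jv_j^2)$ for $|v_j|\le1$, where $c_j=O(Ga_j)$ is $\mathcal F_{j-1}$-measurable. It follows that
$$\frac{X_j}{X_{j-1}}(D_j-1)=c_jv_j+O\big(Ga_j(v_j^2+\tilde v_j^2+|v_j|^{2+\nu})\big).$$
The conditional mean of $D_jX_j/X_{j-1}$ is bounded below by a positive constant, by (2) and Jensen's inequality. We may therefore take logarithms and obtain
$$\mathbb E[Y_j\mid\mathcal F_{j-1}]=Y_{j-1}\exp\big(\beta\Gamma a_j+O(e_j+Ga_j^2)\big)\qquad\text{if }Ga_j\le1.\tag{3}$$
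The constant in (3) is uniform over $E\in I$ with $\Delta(E)\ne0$, even when $I$ is not regular.

On a regular interval $G$ is bounded, and the finitely many $j$ with $Ga_j>1$ contribute bounded factors. Take $M_n=\prod_{j\le n}Y_j/\mathbb E[Y_j\mid\mathcal F_{j-1}]$. ∎

In particular, on a regular interval and for $n\le N$,
$$\mathbb E[r_N^q\mid\mathcal F_n]=r_n^q\exp\big(\beta(q+\tfrac12q^2)(s_N-s_n)+o(s_N)\big).\tag{4}$$
Two upper bounds survive at the zeros of $\Delta$.

**Lemma 3.** *For every compact interval $I\subset\Sigma^\circ$ there is $c>0$ such that, for $n\le N$,*
$$\mathbb E[r_N^{-2}\mid\mathcal F_n]\le r_n^{-2}e^{o(s_N)},\qquad\mathbb E[r_N^{-1}\mid\mathcal F_n]\le r_n^{-1}e^{-c(s_N-s_n)+o(s_N)} .$$

*Proof.* By (4) it suffices to work near a zero $E_0$ of $\Delta$. Write $k(E)=k(E_0)+Ld$, so that $|d|\asymp|\Delta(E)|$. Let $q\in\{-1,-2\}$ and let $K$ be large.

For indices with $|d|>Ka_j$, formula (3) with $b=0$ applies, and its error is $O(e_j+a_j/K)$.

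For indices with $|d|\le Ka_j$, put $\zeta_j=\rho_je^{ijd}$ and $\chi_j=\varphi_je^{-i(j-1)d}$. Then $\chi_{j+L}=\pm i\chi_j$, so $\chi_j=\varphi_j(E_0)+O(d)$ uniformly in $j$. Equation (1) becomes
$$\zeta_j=e^{id}\big(\zeta_{j-1}-v_j\operatorname{Im}(\zeta_{j-1}\chi_j)\bar\chi_j\big).$$
The maps in brackets form a one-parameter group in $v_j$. At $E_0$, its generator acts on functions $|\zeta|^qh(\arg\zeta)$, with $h$ smooth and $\pi$-periodic, by
$$A_jh=x_jh'-\tfrac q2x_j'h,\qquad x_j(\theta)=\big(\operatorname{Im}e^{i\theta}\varphi_j(E_0)\big)^2 .$$
By Taylor expansion, averaging over $v_j$ sends $h$ to
$$S_jh=h+d\,h'+\tfrac12\sigma^2a_jA_j^2h+O_{h,K}(e_j).$$
Also $S_j$ preserves positivity and has supremum norm at most $1+C(a_j+e_j)$. Composing $2L$ steps gives
$$S_j\cdots S_{j+2L-1}h=h+2La_j\mathcal L_{d/a_j}h+O\big(e^{C\sum e_i}-1\big),\qquad\mathcal L_y=y\,\partial_\theta+\frac{\sigma^2}{4L}\sum_{i=1}^{2L}A_i^2 .\tag{5}$$
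The sum of the $e_i$ runs over the block, and the constants depend on $h$ and $K$.

The operator $\mathcal L_y$ is elliptic, because $x_i+x_{i+L}=w_i(E_0)>0$. By the Krein–Rutman theorem it has a smooth positive eigenfunction $h$ on the circle, with a real eigenvalue $\Lambda$.

- If $q=-2$, then $A_ih=(x_ih)'$. Integrating the eigenvalue equation gives $\Lambda=0$.
- If $q=-1$, then $A_i$ is skew-symmetric, so $\Lambda\|h\|_2^2=-\frac{\sigma^2}{4L}\sum\|A_ih\|_2^2$. The equality $A_ih=0$ would make $x_ih^2$ constant, although $x_i$ has zeros and does not vanish identically. So $\Lambda<0$.

Fix $\varepsilon>0$. By compactness, $[-K,K]$ is a finite union of intervals on each of which one positive smooth $h$ satisfies $\mathcal L_yh\le\varepsilon h$ (for $q=-2$) or $\mathcal L_yh\le-c_Kh$ (for $q=-1$). On such an interval the right side of (5) is at most $h\exp(2L\varepsilon a_j+C\sum e_i)$, respectively $h\exp(-2Lc_Ka_j+C\sum e_i)$.

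The ratio $d/a_j$ is monotone in $j$. So the number of changes of test function, and of incomplete blocks, is bounded independently of $E,n,N$. Their total cost is $e^{o(s_N)}$.

For $q=-1$, fix $K$ so large that the error $O(a_j/K)$ in (3) is below $\beta a_j/4$. For $q=-2$, take $K=1/\varepsilon$ and let $\varepsilon\downarrow0$ after $N\to\infty$. ∎

**Lemma 4.** *Let $I$ be regular, $E\in I$, $|t|\le2$ and $x=\beta(E)(1+t)$. For $0\le m\le N$ let $\hat{\mathbb P}=(W_N/W_m)\,\mathbb P$. For each $\varepsilon>0$ there is $c>0$ such that, for large $N$ and uniformly in $E$ and $m$, the following hold with $\hat{\mathbb P}$-probability at least $1-e^{-cs_N}$:*

*(a) $|\log(r_n/r_m)-x(s_n-s_m)|\le\varepsilon s_N$ for all $m\le n\le N$;*

*(b) $\log\|\mathbf T(n,j)\|\le|x|(s_n-s_j)+\varepsilon s_N$ for all $m\le j\le n\le N$;*

*(c) $\log(W_N/W_m)\le(\frac12\beta t^2+\varepsilon)s_N$.*

*Proof.* If $M$ is as in Lemma 2, then $(M_n/M_m)/(W_n/W_m)$ is a positive $\hat{\mathbb P}$-martingale starting at $1$. For $b=1$ it equals
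$$(r_n/r_m)^q\exp\big(-(qx+\tfrac12\beta q^2)(s_n-s_m)+o(s_N)\big).$$
The maximal inequality, with small $q$ of either sign, gives (a). For $b=1+\eta$ and $q=0$ it equals
$$(W_n/W_m)^\eta\exp\big(-\tfrac12\eta(1+\eta)\beta t^2(s_n-s_m)+o(s_N)\big).\tag{6}$$
Taking $\eta$ small gives (c).

For (b), let $\varepsilon'$ be small. Divide $[m,N]$ into at most $1+1/\varepsilon'$ blocks $[n_i,n_{i+1}]$, on each of which $s$ increases by at most $\varepsilon's_N+1$. By (2), the Prüfer variable of any real solution satisfies $\hat{\mathbb E}[|\rho_j|^2\mid\mathcal F_{j-1}]\le(1+Ca_j)|\rho_{j-1}|^2$. So outside an event of probability $O(e^{-\varepsilon's_N})$,
$$\|\mathbf T(n,n_i)\|\le e^{C\varepsilon's_N}\qquad\text{for all }i\text{ and }n_i\le n\le n_{i+1},\tag{7}$$
with $C$ independent of $\varepsilon'$.

Use positively oriented orthonormal frames with first vector $(u_n,u_{n+1})/r_n$. In these frames $\mathbf T(n_{i+1},n_i)$ is upper triangular, with diagonal entries $(r_{n_{i+1}}/r_{n_i})^{\pm1}$ and a corner entry $c_i$ bounded by (7). The corner entry of $\mathbf T(n_{l'},n_l)$ is
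$$\sum_{l\le i<l'}\frac{r_{n_{l'}}}{r_{n_{i+1}}}\,c_i\,\frac{r_{n_l}}{r_{n_i}} .$$
By (a) with $\varepsilon'$, all entries of this matrix are at most $\exp(|x|(s_{n_{l'}}-s_{n_l})+C\varepsilon's_N)$. Bound (7) handles the two incomplete blocks. ∎

## 3. Averaging the spectral measure

We use two classical facts. Put $K_N(E)=\sum_{j\le N}u_j(E)^2$.

- **Carmona's formula** (see [S2]). The measure $d\mu_N=dE/(\pi r_N(E)^2)$ has the same moments as $\mu$ up to order $2N-2$.
- **The Chebyshev–Markov–Stieltjes inequalities** [A, Chapter 2]. If a positive measure has the same moments as $\mu$ up to order $2N-2$, then the two measures differ by at most $1/K_N(y)$ on any open or closed half-line with endpoint $y$.

For $N\ge2$ we have $K_N\ge\max(1,r_{N-1}^2)\ge r_{N-1}$. So every interval $S$ with endpoints $y\le y'$ satisfies
$$|\mu(S)-\mu_N(S)|\le r_{N-1}(y)^{-1}+r_{N-1}(y')^{-1}.\tag{8}$$

**Proposition 5.** *Fix $A,B>0$ and a compact interval $I\subset\Sigma^\circ$. Let $F(\omega,E)$ be $\mathcal F_n\otimes$Borel measurable, with $0\le F\le e^{As_n}$. Suppose each set $\{E\in I:F(\omega,E)>y\}$ has at most $e^{As_n}$ components. Then for large $n$, uniformly in $F$,*
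$$\mathbb E\int_IF\,d\mu\le e^{o(s_n)}\int_I\mathbb E[Fr_n^{-2}]\,dE+e^{-Bs_n}.$$
*If $I$ is regular, then also*
$$\mathbb E\int_IF\,d\mu\ge e^{-o(s_n)}\int_I\mathbb E[Fr_n^{-2}]\,dE-e^{-Bs_n}.$$

*Proof.* Let $K$ be a large constant, and let $N$ be minimal with $s_{N-1}\ge Ks_n$. Then $s_N\le Ks_n+2$.

Condition on $\mathcal F_n$. The superlevel sets of $F$ and their endpoints are then fixed. Apply (8) to each component, apply Lemma 3 at each endpoint, and integrate over the level $y$. This gives
$$\mathbb E\Big[\Big|\int_IF\,d\mu-\int_IF\,d\mu_N\Big|\ \Big|\ \mathcal F_n\Big]\le2e^{2As_n}\,\mathcal N_n\,e^{-c(K-1)s_n+o(s_n)} .$$
By Lemma 1, the expectation of the right side is at most $e^{-Bs_n}$ for large $n$, provided $K$ is large enough.

Finally,
$$\mathbb E\int_IF\,d\mu_N=\frac1\pi\int_I\mathbb E\big[F\,\mathbb E[r_N^{-2}\mid\mathcal F_n]\big]\,dE .$$
Use Lemma 3 for the upper bound and (4) for the lower bound. Since $K$ is fixed, $o(s_N)=o(s_n)$. ∎

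**Proof of Theorem 2.** Let $F_0=r_lr_n$, so that $\bar Q(l,n;I)\asymp\int_IF_0\,d\mu$. The function $F_0^2$ is a polynomial of degree at most $4n$. So Proposition 5 applies to $F=\min(F_0,e^{As_n})$ when $A$ is large.

Since $\int F_0\,d\mu\le2$, the truncation errors satisfy
$$\mathbb E\int_I(F_0-F)\,d\mu\le2\,\mathbb P(\mathcal N_n^2>e^{As_n}),\qquad\mathbb E[(F_0-F)r_n^{-2}]\le e^{-As_n}\,\mathbb Er_l^2 .$$
By Lemma 1, both are at most $e^{-Bs_n}$ for any prescribed $B$, once $A$ is large.

It remains to estimate $\int_I\mathbb E[r_l/r_n]\,dE$. Lemma 3 gives the first assertion. On a regular interval, (4) gives
$$\mathbb E[r_l/r_n]=e^{-\beta(E)(s_n-s_l)/2+o(s_n)} .$$
Integrating over $I$ and using the continuity of $\beta$ gives the second assertion. ∎

## 4. Spectral type and dimension

We first record some deterministic facts. For $z\in\mathbb C$ and $\psi\in\ell^2$, put $\mathcal A_{n,z}(\psi)=\sum_{j\le n}u_j(z)\psi(j)$. If $\psi_\tau=e^{-i\tau H}\psi$, summation by parts gives
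$$\frac d{d\tau}\big(e^{iz\tau}\mathcal A_{n,z}(\psi_\tau)\big)=-ie^{iz\tau}\big(u_n(z)\psi_\tau(n+1)-u_{n+1}(z)\psi_\tau(n)\big).\tag{9}$$

**Lemma 6.** *For any real potential and $|\tau|\le n/12$,*
$$\|\mathbf 1_{[n,\infty)}e^{-i\tau H}\delta_1\|\le e^{1-n/2}.\tag{10}$$
*Let $f(E)=\int\hat f(\tau)e^{-i\tau E}d\tau$ be a Schwartz function, let $|\operatorname{Im}z|\le1/n$, and put $R^2=\sum_{j\le n+1}|u_j(z)|^2$. Then*
$$|\mathcal A_{n,z}(f(H)\delta_1)-f(\operatorname{Re}z)|\le C|\operatorname{Im}z|\,\|\tau\hat f\|_1+CR\Big(e^{-n/3}\|\hat f\|_1+\int_{|\tau|>n/12}|\hat f|\Big).\tag{11}$$

*Proof.* Expand $e^{-i\tau H}$ in a Dyson series in the hopping term. The left side of (10) is at most $\sum_{j\ge n-1}(2|\tau|)^j/j!\le e^{1-n+2e|\tau|}$, which proves (10).

By (9) and (10), $\mathcal A_{n,z}(e^{-i\tau H}\delta_1)=e^{-iz\tau}+O(Re^{-n/3})$ for $|\tau|\le n/12$. For all $\tau$, its modulus is at most $R$. Integrate against $\hat f$. ∎

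**Proof of Theorem 1.**

*Fixed energies.* For a fixed $E\in\Sigma^\circ$, Lemma 3 gives $\mathbb Er_n^{-1}\to0$. So $E$ is almost surely not an eigenvalue. Thus $\mu$ almost surely gives no mass to the finite sets $\{\Delta=0\}$ and $\{\beta=\frac12\}$.

*Asymptotics.* Fix $\varepsilon>0$ and a regular interval $J$ on which $|\beta-\beta_J|\le\varepsilon$ for some constant $\beta_J$. Let $B_N$ be the set of $E\in J$ such that, for some $n\le N$,
$$|\log r_n+\beta_Js_n|>2\varepsilon s_N\qquad\text{or}\qquad\log\|\mathbf T(n,0)\|>\beta_Js_n+2\varepsilon s_N .$$
This set is defined by $O(N)$ polynomial inequalities of degree $O(N)$, so it has $O(N^2)$ components. Lemma 4 with $t=-2$ and $m=0$ gives $\hat{\mathbb P}(E\in B_N)\le e^{-cs_N}$.

Let $h=1+\nu/2$. By Hölder's inequality,
$$\mathbb E[\mathbf 1_{B_N}r_N^{-2}]\le\hat{\mathbb P}(E\in B_N)^{1-1/h}\,\big(\mathbb E[W_N^{1-h}r_N^{-2h}]\big)^{1/h}.$$
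For $(b,q,t)=(1-h,-2h,-2)$ one has $\Gamma=0$, so the last factor is $e^{o(s_N)}$ by Lemma 2. Proposition 5 now gives $\mathbb E\mu(B_N)\le e^{-c's_N}$ for large $N$.

Choose $N_i$ with $s_{N_i}\in[i,i+1)$. Almost surely, $\mu$-almost every $E\in J$ lies in only finitely many $B_{N_i}$. Also $s_{N_i}/s_n\to1$ for $N_{i-1}<n\le N_i$. Using countably many $\varepsilon$ and $J$, we conclude that almost surely, for $\mu$-almost every $E\in\Sigma^\circ$,
$$\frac{\log r_n}{s_n}\to-\beta(E),\qquad\limsup_n\frac{\log\|\mathbf T(n,0)\|}{s_n}\le\beta(E).\tag{12}$$
Every eigenvalue is an atom of $\mu$, so (12) holds at every eigenvalue in $\Sigma^\circ$.

If $\alpha<\frac12$, or if $\alpha=\frac12$ and $\beta(E)>\frac12$, then (12) gives $u(E)\in\ell^2$. So $\mu$ is carried by eigenvalues in these regions.

*Dimension.* Let $\alpha=\frac12$, and fix $E$ with $\beta=\beta(E)<\frac12$ at which (12) holds. In this step $o(1)$ may depend on $\omega$ and $E$. We have $K_n:=K_n(E)=n^{1-2\beta+o(1)}$.

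Take a smooth $0\le f_0\le1$ supported in $[-1,1]$ with $f_0(0)=1$. Apply (11) with $z=E$ to $f_0(n^{1-\varepsilon}(\cdot-E))$. The right side of (11) tends to zero. Cauchy–Schwarz then gives, for large $n$,
$$\mu([E-n^{-1+\varepsilon},E+n^{-1+\varepsilon}])\ge\frac1{4K_n}.$$

For the opposite bound, let $\tilde u$ be the solution at $E$ with $\tilde u_0=1$, $\tilde u_1=0$. Variation of constants gives
$$u_l(E')-u_l(E)=(E'-E)\sum_{j<l}\big(u_l(E)\tilde u_j-\tilde u_lu_j(E)\big)u_j(E').$$
By (12), the kernel has Hilbert–Schmidt norm at most $n^{1+o(1)}$ on $\{1,\dots,n\}$. So for $|E'-E|\le n^{-1-\varepsilon}$ and large $n$, the vectors $u(E')$ and $u(E)$ differ on $\{1,\dots,n\}$ by at most $\frac12K_n^{1/2}$ in norm. Hence $\sum_{j\le n}u_j(E)u_j(E')\ge K_n/2$.

The square of this polynomial in $E'$ has $\mu$-integral $K_n$. Therefore
$$\mu([E-n^{-1-\varepsilon},E+n^{-1-\varepsilon}])\le\frac4{K_n}.$$
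Letting $\varepsilon\downarrow0$ shows that the local dimension is $1-2\beta$. It lies strictly between $0$ and $1$, so $\mu$ is singular continuous on $\{\beta<\frac12\}$. ∎

## 5. Transport: upper bounds

From now on $\alpha=\frac12$, so $s_n=\log n+O(1)$. The letters $N,N'$ denote powers of two. Let $I$ be regular, with $\beta\ge\beta_0>0$ on $I$. Put
$$U_N(E)=\sum_{N\le n<2N}u_n(E)^2,\qquad\Psi(y)=y-2\beta_0y(1-y).$$

**Lemma 7.** *If $N'\le N$, $a,b\ge0$ and $a+b\le1$, then*
$$\mathbb E\int_IU_{N'}^aU_N^b\,d\mu\le N^{o(1)}(N')^{\Psi(a+b)}(N/N')^{\Psi(b)} .$$

*Proof.* Let $F_0=U_{N'}^aU_N^b$. It is monotone between consecutive zeros of the polynomials $U_{N'}$, $U_N$ and $aU_N\partial_EU_{N'}+bU_{N'}\partial_EU_N$; if the last vanishes identically, $F_0$ is constant. So its superlevel sets have $O(N)$ components.

Also $\int F_0\,d\mu\le3N$, and $F_0\le3N\mathcal N_{2N}^2$ on $I$. We may therefore truncate as in the proof of Theorem 2 and apply Proposition 5. It remains to bound $\mathbb E[F_0r_{2N}^{-2}]$.

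Let $\mathbb E^*$ denote expectation with density $M_{2N}$, where $M$ is the martingale of Lemma 2 for $W_n^0r_n^{-2}$. Then $\mathbb E[F_0r_{2N}^{-2}]=N^{o(1)}\mathbb E^*F_0$. By (4), for $j\le n\le2N$ and $0\le y\le1$,
$$\mathbb E^*[r_n^{2y}\mid\mathcal F_j]\le N^{o(1)}r_j^{2y}e^{-2\beta_0y(1-y)(s_n-s_j)} .\tag{13}$$
Taking $y=1$ gives $\mathbb E^*[U_N\mid\mathcal F_N]\le N^{o(1)}Nr_N^2$, and likewise for $N'$.

If $N'=N$, Jensen's inequality and (13) finish the proof. If $N'<N$, they give
$$\mathbb E^*[U_N^b\mid\mathcal F_{2N'}]\le N^{o(1)}(N'r_{2N'}^2)^b(N/N')^{\Psi(b)} .$$
The conditional Hölder inequality gives
$$\mathbb E^*\big[U_{N'}^a(N'r_{2N'}^2)^b\mid\mathcal F_{N'}\big]\le N^{o(1)}(N'r_{N'}^2)^{a+b}.$$
Now apply (13) with $j=0$. ∎

Let
$$\mathcal D_N=\sup_{|g|\le\mathbf 1_I}\|\mathbf 1_{[N,2N)}g(H)\delta_1\|\le1 .$$
Write $\gamma=\gamma(\beta_0)$ and $\bar\gamma=\bar\gamma(\beta_0)$. We claim that for every $\varepsilon>0$,
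$$\mathbb E\mathcal D_N^2\le C_\varepsilon N^{-\bar\gamma+\varepsilon},\qquad\text{and almost surely}\qquad\mathcal D_N^2\le C_{\varepsilon,\omega}N^{-\gamma+\varepsilon}.\tag{14}$$
This is trivial for $\beta_0\le\frac12$, so assume $\beta_0>\frac12$. Since $(g(H)\delta_1)(n)=\int gu_n\,d\mu$, for any Borel set $S$ and $|g|\le\mathbf 1_S$ we have
$$\|\mathbf 1_{[N,2N)}g(H)\delta_1\|\le\min\Big(\mu(S)^{1/2},\int_SU_N^{1/2}d\mu\Big).\tag{15}$$

*The averaged bound.* Split $I$ into $\{U_N>1\}$ and $\{U_N\le1\}$. By (15), $\mathcal D_N^2\le2\int_IU_N^y\,d\mu$ for $0\le y\le\frac12$. Take $y=(2\beta_0-1)/(4\beta_0)$, for which $\Psi(y)=-\bar\gamma$, and use Lemma 7.

For the almost sure bound, put $\vartheta=(2\beta_0)^{-1/2}\in(0,1)$. Then $\Psi(1-\vartheta)=-\vartheta\gamma$.

*The case $\vartheta\ge\frac12$.* Let $Z_N=\int_IU_N^{1-\vartheta}d\mu$. By Lemma 7 and Borel–Cantelli, almost surely $Z_N\le N^{-\vartheta\gamma+\varepsilon}$ for large $N$. Split $I$ at the level $U_N=N^\gamma$. Then (15) gives
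$$\mathcal D_N\le\big(N^{-\gamma(1-\vartheta)}Z_N\big)^{1/2}+N^{\gamma(\vartheta-1/2)}Z_N\le2N^{-\gamma/2+\varepsilon}.$$

*The case $\vartheta<\frac12$.* By Theorem 1, $\mu$ is pure point on $I$. Its atoms satisfy $\mu(\{E\})^{-1}=\|u(E)\|^2=\sum_{N'}U_{N'}(E)$. Using (15) and the subadditivity of powers below $1$,
$$\mathcal D_N^{2\vartheta}\le\sum_{E\in I}\mu(\{E\})^{2\vartheta}U_N(E)^\vartheta\le\sum_{N'}\int_IU_{N'}^{1-2\vartheta}U_N^\vartheta\,d\mu .$$
We apply Lemma 7 to each term.

- For $N'\le N$, the expectation is at most $N^{-\vartheta\gamma+o(1)}$, because $\Psi(\vartheta)<\Psi(1-\vartheta)$.
- For $N'>N$, it is at most $(N')^{o(1)}N^{-\vartheta\gamma}(N'/N)^{\Psi(1-2\vartheta)}$. Here $\Psi(1-2\vartheta)=(1-2\vartheta)(1-2/\vartheta)<0$.

Summing gives $\mathbb E\mathcal D_N^{2\vartheta}\le N^{-\vartheta\gamma+o(1)}$. Borel–Cantelli completes the proof of (14).

**Upper bounds in Theorem 3.** Fix $0<\beta_0<\beta_f$. Cover $\operatorname{supp}f$ by finitely many regular intervals $I$ on which $\beta\ge\beta_0$.

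By (10) and the rapid decay of $\hat f$, we have $\|\mathbf 1_{[N,\infty)}\psi_\tau\|\le C_AN^{-A}$ for every $A$ whenever $N\ge24|\tau|$. The constants are deterministic. Hence
$$\sum_nn^p|\psi_\tau(n)|^2\le C+C\sum_I\ \sum_{N\le24|\tau|}N^p\,\mathcal D_N^2 .$$
Insert (14), and let $\varepsilon\downarrow0$ and $\beta_0\uparrow\beta_f$. This proves both upper bounds, and boundedness for $p<\gamma(\beta_f)$. ∎

## 6. Transport: lower bounds

The lower bounds come from rare energies at which $r_n$ is unusually small. The next lemma is used to show that such energies exist in a typical sample.

**Lemma 8.** *Let $J$ be regular and $|t|\le2$, and suppose $\frac12\beta t^2<1$ on $J$. Fix $0<\varepsilon<1$, and put $m=\lceil N^\varepsilon\rceil$ and $\hat W_n=W_n/W_m$. There is $c>0$ such that, for large $N$,*
$$\mathbb P\Big(\int_J\hat W_N\,dE<\tfrac12|J|\Big)\le N^{-c}.$$

*Proof.* Choose $\eta\in(0,\frac14)$ with $\frac12(1+\eta)\beta t^2\le1-2\eta$ on $J$. Define a grid by $n_0=m$ and $n_{i+1}=\min(N,n_i+\lceil n_i^{1-\eta}\rceil)$, ending at $N$. Let $n_*(E)$ be the first grid point $n$ with $\hat W_n(E)>n^{1-2\eta}$, or $\infty$ if there is none.

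*Stopping is rare.* At time $n_*$, the martingale (6) is at least $m^{\eta(1-2\eta)}N^{-o(1)}$. The maximal inequality gives
$$\mathbb E\int_J\hat W_{n_*}\mathbf 1_{n_*<\infty}\,dE=\int_J\hat{\mathbb P}(n_*<\infty)\,dE\le N^{-c}.\tag{16}$$

*The stopped integral has small variance.* The process $Z_i=\int_J\hat W_{n_i\wedge n_*}\,dE$ is a martingale with $Z_0=|J|$. Put $\Phi_j=\hat W_j\rho_j^2/|\rho_j|^2$ and $J_i=\{E\in J:n_*>n_i\}$. Then
$$Z_{i+1}-Z_i=-\frac t2\sum_{n_i<j\le n_{i+1}}\tilde v_j\operatorname{Im}\int_{J_i}\varphi_j^2\,\Phi_{j-1}\,dE .$$
The summands are orthogonal, and $\mathbb E\tilde v_j^2\le C/n_i$.

Within this block, $\hat W_j/\hat W_{n_i}$ and $\rho_j/\rho_{n_i}$ are martingales starting at $1$, with conditional variance $O(n_i^{-\eta})$. Since $\big|\zeta^2/|\zeta|^2-1\big|\le2|\zeta-1|$ for $\zeta\ne0$,
$$\mathbb E\big[|\Phi_{j-1}-\Phi_{n_i}|^2\mid\mathcal F_{n_i}\big]\le Cn_i^{-\eta}\hat W_{n_i}^2 .$$
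By Minkowski's inequality, replacing $\Phi_{j-1}$ by $\Phi_{n_i}$ changes each integral by at most $Cn_i^{-\eta/2}Z_i$ in conditional $L^2$ norm.

Next, $\varphi_{j+Ll}^2=e^{2ilk}\varphi_j^2$, and $2k$ maps $J$ diffeomorphically onto an interval of length below $2\pi$. Bessel's inequality, applied in each residue class modulo $L$, gives
$$\sum_j\Big|\int_{J_i}\varphi_j^2\,\Phi_{n_i}\,dE\Big|^2\le C\int_{J_i}\hat W_{n_i}^2\,dE\le Cn_i^{1-2\eta}Z_i .$$
The block has $O(n_i^{1-\eta})$ terms. Combining these estimates,
$$\mathbb E(Z_{i+1}-Z_i)^2\le Cn_i^{-2\eta}(1+\mathbb EZ_i^2).$$
We have $\sum_in_i^{-2\eta}\le Cm^{-\eta}$. By Gronwall's inequality, the final value $Z_{\rm end}$ has variance $O(m^{-\eta})$.

Finally, $\int_J\hat W_N\,dE\ge Z_{\rm end}-\int_J\hat W_{n_*}\mathbf 1_{n_*<\infty}\,dE$. Apply Chebyshev's inequality to the first term, and Markov's inequality with (16) to the second. ∎

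**Lower bounds in Theorem 3.** Fix $\vartheta\in(0,1)$ such that
$$x:=\beta_f(1-2\vartheta)>-\tfrac12,\tag{17}$$
and put $t=-2\vartheta$. Given a small $\varepsilon>0$, choose a regular interval $J$ on which $|f|$ is bounded below by a positive constant and $|\beta-\beta_f|\le\varepsilon$. Let $m=\lceil N^\varepsilon\rceil$.

*Step 1: good energies.* Let $\mathcal G_N$ be the set of $E\in J$ such that, for all $1\le j\le n\le N$,
$$r_n\le N^{C_1\varepsilon}n^x,\qquad\|\mathbf T(n,j)\|\le N^{C_1\varepsilon}(n/j)^{|x|},\qquad\hat W_N\le N^{2\beta_f\vartheta^2+C_1\varepsilon}.$$
Lemma 4 controls the range $[m,N]$. On $\mathcal F_m$ we have $\hat{\mathbb P}=\mathbb P$, and Lemma 1 gives $\mathcal N_m\le m^C$ outside probability $1/m$. The constant $C$ is independent of $\varepsilon$, because $\operatorname{supp}f$ lies in a fixed finite union of regular intervals. So for a suitable $C_1$ independent of $\varepsilon$,
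$$\hat{\mathbb P}(E\notin\mathcal G_N)\le N^{-c}\qquad\text{uniformly on }J.\tag{18}$$
The upper bound on $\hat W_N$ in the definition of $\mathcal G_N$ then gives, for large $N$,
$$\mathbb E|\mathcal G_N|\ge\tfrac12|J|\,N^{-2\beta_f\vartheta^2-C_1\varepsilon}.\tag{19}$$

Suppose in addition that $2\beta_f\vartheta^2<1$. Then Lemma 8 applies for small $\varepsilon$. By (18), $\mathbb E\int_{J\setminus\mathcal G_N}\hat W_N\,dE\le|J|N^{-c}$. Borel–Cantelli shows that almost surely $\int_{\mathcal G_N}\hat W_N\,dE\ge|J|/4$ for all large dyadic $N$. Hence
$$|\mathcal G_N|\ge\tfrac14|J|\,N^{-2\beta_f\vartheta^2-C_1\varepsilon}.\tag{20}$$

*Step 2: complex energies.* Given a large $T$, let $N$ be the largest power of two with $N^{1+2C_1\varepsilon}\le T$. Let $E\in\mathcal G_N$ and $z=E+i/T$. Variation of constants gives
$$r_n(z)\le r_n(E)+T^{-1}\sum_{j=1}^n\|\mathbf T(n,j;E)\|\,r_j(z).$$
Put $S=\max_{1\le n\le N}n^{-x}r_n(z)$. By (17), $|x|-x<1$, so $\sum_{j\le n}(n/j)^{|x|-x}\le Cn$. Therefore
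$$S\le N^{C_1\varepsilon}+CT^{-1}N^{1+C_1\varepsilon}S .$$
For large $N$ this yields
$$r_n(z)\le2N^{C_1\varepsilon}n^x\qquad(1\le n\le N).\tag{21}$$

*Step 3: the moments.* Put $\hat\psi_z(n)=\int_0^\infty e^{iz\tau}\psi_\tau(n)\,d\tau$, and let $N/2\le n\le N$. Integrating (9) over $\tau\ge0$ gives
$$|\mathcal A_{n,z}(f(H)\delta_1)|^2\le r_n(z)^2\big(|\hat\psi_z(n)|^2+|\hat\psi_z(n+1)|^2\big).$$
By (11) and (21), the left side equals $|f(E)|^2+o(1)$, uniformly in $\omega$ and $E\in\mathcal G_N$. We sum over $n$ and use Plancherel's identity:
$$\mathcal M_p(T)=\frac1{\pi T}\int_{\mathbb R}\sum_nn^p|\hat\psi_{E+i/T}(n)|^2\,dE\ \ge\ c\,T^{-1}N^{1+p-2x-2C_1\varepsilon}\,|\mathcal G_N| .\tag{22}$$

*Step 4: optimization.* We have $2x+2\beta_f\vartheta^2=2\beta_f(1-\vartheta)^2$. Insert (19) or (20) into (22) and let $\varepsilon\downarrow0$. In either case the lower growth exponent is at least
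$$p-2\beta_f(1-\vartheta)^2 .$$

For $\mathbb E\mathcal M_p$, only (17) is needed. Let $\vartheta\uparrow\min\big(1,\frac12+\frac1{4\beta_f}\big)$. The exponent tends to $p-\bar\gamma(\beta_f)$.

For the almost sure bound we need $2\beta_f\vartheta^2<1$. This implies (17), because $2\vartheta-1\le\vartheta^2$. Let $\vartheta\uparrow\min\big(1,(2\beta_f)^{-1/2}\big)$ along a sequence. The exponent tends to $p-\gamma(\beta_f)$.

These bounds show in particular that $f(H)\delta_1\ne0$ almost surely. Since $\mathcal M_p(T)\ge\|f(H)\delta_1\|^2$, both exponents are also at least $0$. Together with Section 5, this proves Theorem 3. ∎
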